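\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Cauchy time functions on Lorentzian metric spaces:\\ countability and prescribed data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minguzzi proved that countably generated Lorentzian metric spaces admit rushing Cauchy time functions. We show that for prelength spaces the countability hypothesis can be dropped whenever each point is a limit of points in its chronological past and of points in its chronological future. Indeed, the connected components are then automatically countably generated. In general, a prelength space without chronological boundary admits a Cauchy time function if and only if it is paracompact, and we construct a connected length space which has no time function at all. We also strengthen Minguzzi's conclusion under his original hypothesis, by means of an insertion theorem with necessary and sufficient conditions. It allows one to prescribe the function on compact sets and, in prelength spaces, on Cauchy sets.
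\end{abstract}

\section{Introduction}

This work concerns time functions on the \emph{Lorentzian metric spaces} (LMS) of Bykov, Minguzzi and Suhr \cite{MS,BMS}. Its starting point is Minguzzi's theorem \cite{M}: every countably generated LMS has a Cauchy time function $\tau$ which is \emph{rushing}, that is, $\tau(x)+d(x,y)\le\tau(y)$ for $x\le y$.

To our knowledge, all the synthetic versions of Geroch's existence theorem \cite{G70} rest on a countability hypothesis. Burtscher and Garc\'ia-Heveling \cite{BG} work with second countable spaces carrying a proper metric. Lange and Peteranderl \cite[Thm.\ A.2]{LP}, who recently adapted Minguzzi's argument to certain spaces with chronological boundary, assume separability and first countability. On smooth spacetimes no such hypothesis is needed, because a connected Hausdorff Lorentzian manifold is paracompact \cite{G68}. The proof of this fact, however, uses the Levi-Civita connection. An LMS has neither a connection nor an auxiliary metric, so it is natural to ask whether countable generation is really needed.

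We answer this question for prelength spaces without chronological boundary (Thm.\ \ref{main}). If $p\in\overline{I^\pm(p)}$ for every $p$, as happens when chronologically related points are joined by timelike curves, then every connected component is countably generated. Hence a rushing Cauchy time function exists with no countability assumption. Without this local condition, countable generation of the components is \emph{necessary} as well as sufficient for the existence of a Cauchy time function. It can fail, even for connected length spaces (Thm.\ \ref{example}).

Our second contribution holds for every countably generated LMS. We determine exactly when a rushing time function, Cauchy in a strong sense, can be inserted between two semi-continuous rushing functions (Thm.\ \ref{insertion}). Minguzzi's theorem is the case in which the two functions are $-\infty$ and $+\infty$. As a consequence we characterize the restrictions of rushing Cauchy time functions to compact sets and, in prelength spaces, their level sets.

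On manifolds, Cauchy time functions with a prescribed level were constructed by Bernal and S\'anchez \cite{BS}, with refinements by M\"uller \cite{Mu} and by Bernard and Suhr \cite{BeSu}. In the synthetic setting, a Cauchy time function is built from a Cauchy set in \cite{LP} under a completeness condition, which we do not need. Continuous rushing functions, with no control at infinity, were obtained in \cite{Mrep} through Nachbin's theory, together with a distance formula. The proof in \cite{M} depends on that work, while ours constructs these functions directly from $d$.

Spaces with chronological boundary are not treated here.

\section{Definitions and known properties}

Given $d:X\times X\to[0,\infty)$, we write $x\ll y$ if $d(x,y)>0$. The sets $I^\pm(A)$ have the usual meaning and $I(x,y)=I^+(x)\cap I^-(y)$. \emph{Throughout the paper the chronological boundary is empty}, that is, $I^\pm(x)\neq\emptyset$ for every $x$. The definition of LMS then takes the following form \cite[Thm.\ 1]{M}.

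\begin{definition}
The pair $(X,d)$ is a \emph{Lorentzian metric space} if
\begin{itemize}
\item[(i)] $d(x,y)+d(y,z)\le d(x,z)$ whenever $x\ll y\ll z$;
\item[(ii)] in some topology $d$ is continuous and all the sets $\overline{I(x,y)}$ are compact;
\item[(iii)] the functions $d(x,\cdot)$ and $d(\cdot,x)$ together determine $x$.
\end{itemize}
It is \emph{countably generated} if $X=I^+(A)\cap I^-(A)$ for a countable set $A$.
\end{definition}

The causal relation $x\le y$ means that $d(\cdot,x)\le d(\cdot,y)$ and $d(x,\cdot)\ge d(y,\cdot)$. It defines $J^\pm(A)$ and $J(x,y)=J^+(x)\cap J^-(y)$. We write $x<y$ if $x\le y$ and $x\ne y$. We shall use the following facts, proved in \cite{BMS} and reviewed in \cite{M}.

\begin{itemize}
\item The topology in (ii) is unique, Hausdorff and locally compact.
\item The relation $\le$ is a closed order containing $\ll$, and (i) holds for $x\le y\le z$. In particular, each of $x\ll y\le z$ and $x\le y\ll z$ implies $x\ll z$.
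\item For compact $C,C'$ the sets $J^\pm(C)$ are closed and $J^+(C)\cap J^-(C')$ is compact.
\item A countably generated LMS is $\sigma$-compact, second countable and metrizable.
\end{itemize}

Every compact set is covered by finitely many diamonds $I(x,y)$, so conversely a $\sigma$-compact LMS is countably generated.

A continuous curve $\gamma$ is \emph{isocausal} if $s<t$ implies $\gamma(s)<\gamma(t)$. It is \emph{maximizing} if, moreover, $d$ is additive along it. An LMS is a \emph{prelength} (resp.\ \emph{length}) \emph{space} if any two points $x\ll y$ are joined by an isocausal (resp.\ maximizing) curve. An isocausal curve is \emph{future} (\emph{past}) \emph{inextendible} if it has no limit at the upper (lower) end of its domain, and \emph{inextendible} if both hold. A future or past inextendible curve is not contained in any compact set \cite{M}.

A \emph{time function} is a continuous $\tau:X\to\R$ with $\tau(x)<\tau(y)$ for $x<y$. It is \emph{Cauchy} if it tends to $+\infty$ along future inextendible isocausal curves and to $-\infty$ along past inextendible ones. A function $u$, defined on a subset of $X$ and with values in $[-\infty,+\infty]$, is \emph{rushing} if $u(x)+d(x,y)\le u(y)$ for $x\le y$. It is \emph{strictly rushing} if the inequality is strict for $x<y$. Rushing functions are isotone, and their suprema and infima are rushing.

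\begin{definition}
The \emph{chronological components} of $X$ are the classes of the equivalence relation generated by $\ll$.
\end{definition}

These classes are open, hence closed, and causally related points lie in the same class. Each class is an LMS whose topology and order are those induced by $X$. In a prelength space the classes are path connected, so they are the connected components.

\begin{lemma}\label{components}
If each of the sets $I^\pm(o)$, $o\in X$, is contained in a $\sigma$-compact set, then the chronological components are countably generated.
\end{lemma}

\begin{proof}
A compact set $C$ is covered by finitely many sets $I^+(o_i)$, and these also cover $I^+(C)$. The same holds for the past. Thus the operation $A\mapsto A\cup I^+(A)\cup I^-(A)$ preserves the property of being contained in a $\sigma$-compact set. The component of $o$ is the union of the iterates of this operation on $\{o\}$. Being closed, it is $\sigma$-compact.
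\end{proof}

\section{Automatic countable generation}

We borrow the following terminology from \cite{BG}. The condition is the hypothesis of the No Gaps Theorem of \cite{M}.

\begin{definition}
An LMS is \emph{approximating} if $p\in\overline{I^+(p)}\cap\overline{I^-(p)}$ for every $p$.
\end{definition}

\begin{lemma}\label{metrizable}
The compact subsets of an approximating LMS are metrizable.
\end{lemma}

\begin{proof}
Let $K$ be a compact neighborhood of the compact set $C$. The map $x\mapsto d(\cdot,x)|_K$ is continuous from $C$ to the Banach space $C^0(K)$. If $x$ and $y$ have the same image, then $I^-(x)\cap K\subset I^-(y)$. Since $x$ lies in the closure of $I^-(x)\cap K$, we get $x\le y$, and by symmetry $x=y$. The map is therefore an embedding.
\end{proof}

The next lemma bounds a neighborhood towards the future by removing finitely many future cones. Sets of this form are familiar from the Lawson topology of domain theory \cite{GHK}. What matters here is that the vertices can be taken in a given set $A$, even if $x$ is not in the past of $A$.

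\begin{lemma}\label{cones}
Let $X$ be an approximating prelength space and let $o'\ll o\ll x$. Let $A\subset X$ and $U=I^-(A)$, and suppose that $U\cap I^+(o')\subset\overline A$. Then there is a finite set $F\subset A$ such that the open set
\[
W_F=I^+(o)\setminus J^+(F)
\]
contains $x$, and $W_F\cap U$ is relatively compact.
\end{lemma}

\begin{proof}
Note that $J^-(U)=U$ and, as $\ll$ is open, $I^-(\overline U)\subset U$. Let $N$ be a compact neighborhood of $J(o,x)$, and consider the compact set
\[
Z=\partial N\cap J^+(o)\cap\overline U .
\]
If $y\in Z$ then $y\not\le x$, so $I^+(o')\setminus J^-(x)$ is an open neighborhood of $y$. Its intersection with $I^-(y)$ is open, non-empty by the approximating property, and contained in $U\cap I^+(o')$. Hence it contains a point $q_y\in A$. Finitely many of the sets $I^+(q_y)$ cover $Z$. Let $F$ consist of their vertices. As $q_y\not\le x$, we have $x\in W_F$.

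Let $w\in W_F\cap U$. An isocausal curve from $o$ to $w$ lies in $J^+(o)\cap U$ and avoids $J^+(F)\supset Z$. Thus it avoids $\partial N$. Since it starts in the interior of $N$, we conclude that $w\in N$.
\end{proof}

We combine this lemma with an exhaustion of length $\omega_1$, a standard device in the theory of non-metrizable manifolds \cite{Ny}. We need Fodor's lemma \cite{Jech} in the following form: if $\beta(\alpha)<\alpha$ for every countable limit ordinal $\alpha$, then $\beta$ is constant on an uncountable set.

\begin{theorem}\label{automatic}
Every connected component of an approximating Lorentzian prelength space is countably generated.
\end{theorem}

\begin{proof}
Let $o\in X$. We claim that $I^+(o)\subset I^-(A)$ for some countable set $A$. Then $I^+(o)$ is a countable union of diamonds, the same is true of $I^-(o)$ by time duality, and Lemma \ref{components} applies.

Suppose that the claim is false, and fix $o'\ll o$. We define by recursion increasing countable sets $A_\alpha$, $\alpha<\omega_1$, and we put $U_\alpha=I^-(A_\alpha)$. Let $A_0=\emptyset$, and take unions at limit ordinals. Given $A_\alpha$, choose
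\[
x_\alpha\in I^+(o)\setminus U_\alpha .
\]
The set $U_\alpha\cap I^+(o')$ is a countable union of diamonds, hence separable by Lemma \ref{metrizable}. We obtain $A_{\alpha+1}$ by adding to $A_\alpha$ a countable dense subset of it and a point of $I^+(x_\alpha)$. In particular, $x_\alpha\in U_{\alpha+1}$.

If $\alpha$ is a limit ordinal, then $U_\alpha\cap I^+(o')\subset\overline{A_\alpha}$. Lemma \ref{cones} gives a finite set $F_\alpha\subset A_\alpha$ such that $x_\alpha\in W_{F_\alpha}$ and $W_{F_\alpha}\cap U_\alpha$ is relatively compact. Being finite, $F_\alpha$ is contained in $A_{\beta(\alpha)}$ for some $\beta(\alpha)<\alpha$. Each $A_\beta$ has only countably many finite subsets. So, by Fodor's lemma, there are a finite set $F$ and an uncountable set $\Sigma$ of limit ordinals such that $F_\alpha=F$ for $\alpha\in\Sigma$. Put $W=W_F$. As $\Sigma$ is unbounded in $\omega_1$, the set $W\cap U_\delta$ is relatively compact for every $\delta<\omega_1$.

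For $\alpha\in\Sigma$ the open set $W\cap U_{\alpha+1}$ contains $x_\alpha$, hence also a point $y_\alpha\gg x_\alpha$. Since $\Sigma$ is uncountable, there are $\epsilon>0$ and $\alpha_1<\alpha_2<\cdots$ in $\Sigma$ with $d(x_{\alpha_k},y_{\alpha_k})\ge\epsilon$. All these points lie in $W\cap U_\delta$, where $\delta=\sup_k\alpha_k<\omega_1$. Passing to a subsequence, $x_{\alpha_k}\to x$ and $y_{\alpha_k}\to y$, with $d(x,y)\ge\epsilon$.

It follows that $x\ll y_{\alpha_k}$ for some $k$, so $x$ belongs to the open set $U_{\alpha_k+1}$. But for $j>k$ we have $x_{\alpha_j}\notin U_{\alpha_j}\supset U_{\alpha_k+1}$, which contradicts $x_{\alpha_j}\to x$.
\end{proof}

\section{Causally proper functions}

An LMS may contain few curves, so it is convenient to have a version of the Cauchy property that does not mention them. A condition of this kind is used on causal manifolds, see \cite[Def.\ 6.1]{Sch}.

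\begin{definition}
A function $u:X\to[-\infty,+\infty]$ is \emph{future proper} if $J^+(C)\cap\{u\le t\}$ is relatively compact for every compact $C$ and every $t\in\R$. It is \emph{past proper} if the same holds for $J^-(C)\cap\{u\ge t\}$, and \emph{causally proper} if it has both properties.
\end{definition}

By non-imprisonment, a causally proper time function is Cauchy. For the converse we need a limit curve argument that makes no use of countability.

\begin{lemma}\label{limit}
Let $X$ be a prelength space admitting a time function $\tau$. If $E\subset I^+(p)$ is not relatively compact, then $\overline{J^-(E)}$ contains a future inextendible isocausal curve starting at $p$.
\end{lemma}

\begin{proof}
For $w\in E$ let $\Gamma_w$ be the image of an isocausal curve from $p$ to $w$. The sets $E\setminus C$, with $C$ compact, form a filter base, so they belong to an ultrafilter $\mathcal U$ on $E$. We say that a property holds for \emph{almost all} $w$ if it holds on an element of $\mathcal U$. Let $G$ be the set of points each neighborhood of which meets $\Gamma_w$ for almost all $w$. It is closed, and $p\in G\subset J^+(p)\cap\overline{J^-(E)}$. Moreover,
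\begin{equation}\label{meets}
\text{a compact set $K$ which meets $\Gamma_w$ for almost all $w$ also meets $G$,}
\end{equation}
as is seen by taking the limit along $\mathcal U$ of points $z_w\in K\cap\Gamma_w$.

The set $G$ is totally ordered. Indeed, since $\le$ is closed, two incomparable points have neighborhoods between which there is no causal relation, and no $\Gamma_w$ can meet both. Thus $\tau$ is injective on $G$.

The set $G$ is not compact. Otherwise it would have a compact neighborhood $N$. For almost all $w$ we have $w\notin N$, so that $\Gamma_w$ meets $\partial N$, contrary to \eqref{meets}.

The set $\tau(G)$ is an interval. Indeed, let $z\in G$ and $\tau(p)\le t<\tau(z)$, and let $N$ be a compact neighborhood of $z$ on which $\tau>t$. Then \eqref{meets} applies to $J^+(p)\cap J^-(N)\cap\tau^{-1}(t)$.

Finally, for $z\in G$ the set $G\cap\{\tau\le\tau(z)\}=G\cap J(p,z)$ is compact. Hence $\tau(G)=[\tau(p),b)$ for some $b\le+\infty$, and $\gamma=(\tau|_G)^{-1}$ is continuous and isocausal. If $\gamma$ had a future endpoint, the closed set $G$ would be compact.
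\end{proof}

\begin{proposition}\label{proper}
On a prelength space every Cauchy time function is causally proper.
\end{proposition}

\begin{proof}
The set $E=I^+(p)\cap\{\tau\le t\}$ is relatively compact, for otherwise Lemma \ref{limit} gives a future inextendible curve in $\{\tau\le t\}$. For compact $C$ the set $J^+(C)$ is covered by finitely many sets $I^+(p)$, so $\tau$ is future proper. The past case is dual.
\end{proof}

\section{Insertion and extension of rushing functions}

In this section $X$ is any countably generated LMS. We fix a dense sequence $\{z_k\}$ and compact sets $C_n\subset\operatorname{int}C_{n+1}$ that cover $X$. Let $\ell(x,y)=d(x,y)$ if $x\le y$, and $\ell(x,y)=-\infty$ otherwise. This function is upper semi-continuous, $\ell(x,x)=0$, and the reverse triangle inequality holds for all triples. For compact $K\neq\emptyset$ the function $\ell(K,\cdot)=\max_{x\in K}\ell(x,\cdot)$ is upper semi-continuous and rushing.

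\begin{definition}
A \emph{pair of barriers} $(u,v)$ consists of an upper semi-continuous rushing function $u:X\to[-\infty,+\infty)$ and a lower semi-continuous rushing function $v:X\to(-\infty,+\infty]$ such that $u\le v$.
\end{definition}

The next two lemmas give a Lorentzian analog of the Kat\v{e}tov--Tong theorem \cite{Ka,To}. The iteration in the second one is the usual one for results of this type.

\begin{lemma}\label{compact}
Let $K$ be compact. Let $u:K\to[-\infty,+\infty)$ be upper semi-continuous and $v:K\to(-\infty,+\infty]$ lower semi-continuous, with $u(x)+\ell(x,y)<v(y)$ for all $x,y\in K$. Then $u<g<v$ for some continuous rushing function $g:K\to\R$.
\end{lemma}

\begin{proof}
Fix $x\in K$. The function
\[
h(w)=\sum_k2^{-k}\min\big\{1,\,[d(z_k,x)-d(z_k,w)]^++[d(w,z_k)-d(x,z_k)]^+\big\}
\]
is continuous, non-negative and anti-isotone, and it vanishes precisely on $J^+(x)$. For $j\in\mathbb N$ define a continuous function on $K$ by
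\[
g_j(y)=\max_{w\in K}\big(d(w,y)-j\max\{h(w),h(y)\}\big).
\]
If $w\not\le y$ then $d(w,y)=0$, so the term of $w$ does not exceed that of $y$. If $w\le y$ then $h(w)\ge h(y)$. Therefore
\[
g_j(y)=\max_{w\in K}\big(\ell(w,y)-jh(w)\big),
\]
which shows that $g_j$ is rushing and $g_j(x)\ge0$.

The lower semi-continuous function $v-\ell(x,\cdot)$ attains its minimum on $K$, so there is a real number $c>u(x)$ with $c+\ell(x,\cdot)<v$. We claim that $c+g_j<v$ for some $j$. If not, there are $w_j\le y_j$ in $K$ with
\[
c+d(w_j,y_j)-jh(w_j)\ge v(y_j).
\]
On $K$ the function $d$ is bounded and $v$ is bounded from below, hence $h(w_j)\to0$. A cluster point $(w,y)$ then satisfies $x\le w\le y$ and $v(y)\le c+d(w,y)\le c+\ell(x,y)$, a contradiction.

For each $x$ we have found a continuous rushing function which is less than $v$ on $K$, and greater than $u$ at $x$, hence near $x$. By compactness, the maximum of finitely many of them is the desired $g$.
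\end{proof}

\begin{lemma}\label{sandwich}
For every pair of barriers there is a continuous rushing function $g:X\to\R$ with $u\le g\le v$.
\end{lemma}

\begin{proof}
We construct continuous rushing functions $g_n$ on $C_n$ such that
\[
u-2^{-n}<g_n<v+2^{-n},\qquad |g_{n+1}-g_n|<2^{1-n}\qquad\text{on }C_n .
\]
They converge locally uniformly to a function $g$ as required.

Lemma \ref{compact} provides $g_1$. Given $g_n$, let $u'=\max\{u,g_n-2^{-n}\}$ and $v'=\min\{v,g_n+2^{-n}\}$ on $C_n$, and let $u'=u$, $v'=v$ on $C_{n+1}\setminus C_n$. As $C_n$ is closed, $u'$ is upper and $v'$ is lower semi-continuous. For $x\le y$ we have $u'(x)+d(x,y)\le v'(y)$. Indeed, two of the four cases are immediate, and the mixed ones are
\begin{align*}
u(x)+d(x,y)&\le u(y)\le g_n(y)+2^{-n}&&(y\in C_n),\\
g_n(x)-2^{-n}+d(x,y)&\le v(x)+d(x,y)\le v(y)&&(x\in C_n).
\end{align*}
Lemma \ref{compact}, applied on $C_{n+1}$ to $u'-2^{-n-1}$ and $v'+2^{-n-1}$, gives $g_{n+1}$.
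\end{proof}

\begin{lemma}\label{reference}
There is a causally proper continuous rushing function $\sigma:X\to\R$.
\end{lemma}

\begin{proof}
We start from Minguzzi's function $\theta=\log(f_-/f_+)$ \cite{M}, where
\[
f_-(x)=\sum_k2^{-k}\frac{d(z_k,x)}{1+d(z_k,x)},\qquad f_+(x)=\sum_k2^{-k}\frac{d(x,z_k)}{1+d(x,z_k)} .
\]
Both sums are continuous and positive, $f_-$ is isotone and $f_+$ is anti-isotone. On $J^+(C)$ we have $f_-\ge\min_Cf_->0$. Hence there is $k$ such that $f_+>2^{-k}$ on $J^+(C)\cap\{\theta\le t\}$, and this set lies in the compact set $J^+(C)\cap J^-(\{z_1,\dots,z_k\})$. Together with the dual argument, this shows that $\theta$ is causally proper.

A continuous isotone function is bounded from below on $J^+(C)$ and from above on $J^-(C)$, so adding it preserves causal properness. Let $\sigma=\theta+g$, with $g$ given by Lemma \ref{sandwich} for $u=-\infty$, $v=+\infty$.
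\end{proof}

\begin{theorem}[Insertion]\label{insertion}
Let $(u,v)$ be a pair of barriers on a countably generated LMS. There is a causally proper continuous rushing function $\tau:X\to\R$ with $u\le\tau\le v$ if and only if $v$ is future proper and $u$ is past proper. In this case $\tau$ can be chosen so that, for all $x<y$,
\begin{equation}\label{strict}
\tau(x)+d(x,y)=\tau(y)\quad\Longleftrightarrow\quad u(x)+d(x,y)=v(y).
\end{equation}
In particular, $\tau$ can be chosen to be a time function, necessarily Cauchy, if and only if in addition $u(x)<v(y)$ whenever $x<y$.
\end{theorem}

\begin{proof}
The necessity of the conditions is immediate from $u\le\tau\le v$. Suppose that $v$ is future proper and $u$ is past proper, and let $\mathcal E$ be the convex set of the continuous rushing functions $X\to\R$ lying between $u$ and $v$.

We first find a causally proper element of $\mathcal E$. With $\sigma$ as in Lemma \ref{reference}, consider for $1\le m\le n$ the compact sets
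\[
K_{mn}=J^+(C_m)\cap\{n\le\sigma\le n+1\},
\]
discarding those which are empty. Put
\[
c_{mn}=\min_{K_{mn}}\min\{v,\sigma\},\qquad \varphi=\sup_{m\le n}\big(c_{mn}+\ell(K_{mn},\cdot)\big).
\]
The term of index $(m,n)$ equals $-\infty$ on $\{\sigma<n\}$, so the supremum is locally a finite maximum. Thus $\varphi$ is upper semi-continuous and rushing. Since $\min\{v,\sigma\}$ is rushing, $\varphi\le\min\{v,\sigma\}$.

For fixed $m$ we have $c_{mn}\to+\infty$ as $n\to\infty$, because $\sigma$ is bounded on each set $J^+(C_m)\cap\{v\le t\}$. As $\varphi\ge c_{mn}$ on $K_{mn}$, the function $\sigma$ is bounded from above on $J^+(C_m)\cap\{\varphi\le t\}$. Therefore $\varphi$ is future proper. Dually, there is a lower semi-continuous, past proper, rushing function $\psi\ge\max\{u,\sigma\}$. Now $(\max\{u,\varphi\},\min\{v,\psi\})$ is a pair of barriers. Lemma \ref{sandwich} gives $g_0\in\mathcal E$ with $\varphi\le g_0\le\psi$, and so $g_0$ is causally proper.

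Next, let $P$ be the set of pairs $x<y$ such that $u(x)+d(x,y)<v(y)$. For such a pair choose real numbers $a\ge u(x)$ and $b\le v(y)$ with $a+d(x,y)<b$. Then
\[
\big(\max\{u,\,b+\ell(y,\cdot)\},\ \min\{v,\,a-\ell(\cdot,x)\}\big)
\]
is a pair of barriers. Indeed, $b+\ell(y,\cdot)\le v$ and $u\le a-\ell(\cdot,x)$ because $v$ and $u$ are rushing, while $b+\ell(y,\cdot)\le a-\ell(\cdot,x)$ because $J(y,x)=\emptyset$. By Lemma \ref{sandwich} some $g\in\mathcal E$ has $g(x)\le a$ and $g(y)\ge b$, whence
\[
g(x)+d(x,y)<g(y).
\]
This inequality is open in $(x,y)$, and $P$ is Lindel\"of. So there are $g_1,g_2,\ldots\in\mathcal E$ such that at each pair of $P$ it holds for at least one $g_k$.

We average these functions, as is done to obtain strict subsolutions in weak KAM theory \cite{FS}. Choose $\lambda_k>0$ with $\sum_{k\ge0}\lambda_k=1$ and $\lambda_k\sup_{C_k}|g_k|\le2^{-k}$ for $k\ge1$. Then $\tau=\sum_{k\ge0}\lambda_kg_k$ belongs to $\mathcal E$. It is causally proper, since $\tau-\lambda_0g_0$ is continuous and isotone. It satisfies the strict inequality on $P$, which is the direct implication in \eqref{strict}. The reverse implication holds for every element of $\mathcal E$.

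Finally, let $x<y$ and $u(x)<v(y)$. If $d(x,y)>0$ then $\tau(x)<\tau(y)$ because $\tau$ is rushing. If $d(x,y)=0$ the same conclusion follows from \eqref{strict}.
\end{proof}

As in the smooth theory, we call a closed set $A$ \emph{temporally compact} if $A\cap J^\pm(C)$ is compact for every compact $C$. Compact sets have this property.

\begin{corollary}[Extension]\label{extension}
Let $A$ be a temporally compact subset of a countably generated LMS, and let $f:A\to\R$ be continuous and rushing. Then $f$ has a causally proper continuous rushing extension to $X$, which can be chosen strictly rushing if $f$ is. Moreover, $f$ extends to a rushing Cauchy time function if and only if
\begin{equation}\label{criterion}
d(a,x)+d(y,b)<f(b)-f(a)\quad\text{whenever }a,b\in A,\ \ a\le x<y\le b .
\end{equation}
\end{corollary}

\begin{proof}
Consider the McShane-type envelopes (for their Lorentzian use see \cite{Octet})
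\[
u(x)=\sup_{a\in A}\big(f(a)+\ell(a,x)\big),\qquad v(x)=\inf_{b\in A}\big(f(b)-\ell(x,b)\big).
\]
They are rushing, $u\le v$, $u=v=f$ on $A$, and every rushing extension of $f$ lies between them. For $x$ in a compact set $C$, only the compact sets $A\cap J^\mp(C)$ contribute. Hence $(u,v)$ is a pair of barriers, and the extrema are attained when finite. We have $v=+\infty$ outside $J^-(A)$, and
\[
J^+(C)\cap J^-(A)=J^+(C)\cap J^-\big(A\cap J^+(C)\big)
\]
is compact. So $v$ is future proper and, dually, $u$ is past proper.

Theorem \ref{insertion} applies, and its condition ``$u(x)<v(y)$ for $x<y$'' is precisely \eqref{criterion}. If $u(x)+d(x,y)=v(y)$ for some $x<y$, then there are $a\le x<y\le b$ with $a,b\in A$ and
\[
f(b)-f(a)=d(a,x)+d(x,y)+d(y,b)\le d(a,b).
\]
This is impossible for strictly rushing $f$, in which case \eqref{strict} shows that $\tau$ is strictly rushing.
\end{proof}

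For instance, take $A=\{x,y\}$ with $x\ne y$. As $\tau$ ranges over the strictly rushing Cauchy time functions, $\tau(y)-\tau(x)$ takes exactly the values in the open interval $(\ell(x,y),-\ell(y,x))$. Thus the distance formula of \cite{Mrep},
\[
d(x,y)=\inf_\tau\,[\tau(y)-\tau(x)]^+,
\]
remains true when the infimum is restricted to these functions.

\section{Existence of Cauchy time functions}

We now drop the assumption that $X$ is countably generated.

\begin{proposition}\label{general}
An LMS admits a causally proper time function if and only if its chronological components are countably generated. The function can then be chosen strictly rushing.
\end{proposition}

\begin{proof}
If $\tau$ is causally proper, then $J^+(o)=\bigcup_nJ^+(o)\cap\{\tau\le n\}$ is $\sigma$-compact, and so is $J^-(o)$. Hence Lemma \ref{components} applies. Conversely, use Theorem \ref{insertion} with $u=-\infty$, $v=+\infty$ on each component. The components are open and causally unrelated, and a compact set meets only finitely many of them. The resulting function on $X$ is therefore continuous, strictly rushing and causally proper.
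\end{proof}

\begin{theorem}\label{main}
For a Lorentzian prelength space $X$ without chronological boundary the following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ admits a Cauchy time function;
\item[(ii)] $X$ admits a strictly rushing Cauchy time function;
\item[(iii)] the connected components of $X$ are countably generated;
\item[(iv)] $X$ is metrizable;
\item[(v)] $X$ is paracompact.
\end{itemize}
If $X$ is approximating, then all of them hold.
\end{theorem}

\begin{proof}
Propositions \ref{proper} and \ref{general} give (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (i) is trivial. Under (iii), $X$ is a topological sum of metrizable spaces, which gives (iv). Stone's theorem gives (iv) $\Rightarrow$ (v). A connected, paracompact, locally compact Hausdorff space is $\sigma$-compact, so (v) $\Rightarrow$ (iii). The last statement is Theorem \ref{automatic}.
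\end{proof}

We can also describe the level sets. A set is \emph{acausal} if it contains no pair $x<y$.

\begin{theorem}\label{levels}
Let $X$ be a prelength space satisfying the conditions of Theorem \ref{main}. A set $S$ is a level set of a Cauchy time function if and only if it is closed, acausal, and met by every inextendible isocausal curve. In this case every continuous $f:S\to\R$ extends to a strictly rushing Cauchy time function $\tau$, and for $f=0$ we have $S=\tau^{-1}(0)$.
\end{theorem}

\begin{proof}
The conditions are clearly necessary. For the converse we can assume that $X$ is connected, hence countably generated.

No set $I^+(p)$ is relatively compact. Otherwise $J^+(q)$ would be compact for $q\gg p$, and a maximum point of a time function on it would have empty chronological future. By Lemma \ref{limit} and its dual, a future inextendible curve starts, and a past inextendible curve ends, at every point. Consequently isocausal curves can be prolonged through their endpoints to inextendible ones, and $X=J^-(S)\cup J^+(S)$.

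We claim that
\begin{equation}\label{above}
s\in S,\ \ s<x\quad\Longrightarrow\quad x\notin\overline{J^-(S)} .
\end{equation}
Suppose that $x_k\to x$ with $x_k\in J^-(S)$, and let $z\gg x$. For large $k$ there is an isocausal curve from $x_k$ to $z$. An inextendible prolongation of it meets $S$ at a point $s_k$. Acausality excludes both $s_k<x_k$ and $z\le s_k$, so $x_k\le s_k\le z$. The points $s_k$ thus lie in a compact set. A cluster point $s'\in S$ satisfies $s<x\le s'$, which contradicts acausality.

If $S\cap I^+(p)$ were not relatively compact, Lemma \ref{limit} would give a future inextendible curve $\gamma$ in $\overline{J^-(S)}$. Once prolonged to the past, it meets $S$, and the later points of $\gamma$ violate \eqref{above}. Together with the dual argument, this shows that $S$ is temporally compact. Any function on an acausal set is strictly rushing, so Corollary \ref{extension} provides $\tau$. For $f=0$ we have $\pm\tau>0$ on $J^\pm(S)\setminus S$, hence $S=\tau^{-1}(0)$.
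\end{proof}

\section{A length space without time functions}

It remains to show that the conditions of Theorem \ref{main} can fail. We take the interior of a past light cone in Minkowski spacetime, blow up each generator of the cone separately, and attach to it a piece of the Minkowski plane. The topology is modeled on the classical examples of Pr\"ufer and Niemytzki, and the last step is the argument behind Bagemihl's ambiguous point theorem \cite{Ba}.

\begin{theorem}\label{example}
There is a connected Lorentzian length space without chronological boundary which admits no time function.
\end{theorem}

\begin{proof}
\emph{The space.} Endow $\R^3$ with the Minkowski product of signature $(+,-,-)$ and its Lorentzian distance $d_3$, and let $M=I^-(0)$. On $\R^2$ let $d_2$ be the Minkowski distance in null coordinates: $d_2((b,s),(b',s'))=\sqrt{(b'-b)(s'-s)}$ if $b\le b'$ and $s\le s'$, and zero otherwise.

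For a unit vector $\nu\in\R^2$ put $n=(1,\nu)$, $n'=\frac14(1,-\nu)$ and $e=(0,\nu^\perp)$. Writing $p=an+sn'+ye$, we have $p\cdot p=as-y^2$ and $2n\cdot p=s$. For $s<0$ let
\[
b=a-\frac{y^2}{s}=\frac{p\cdot p}{2n\cdot p}.
\]
Then $M=\{s<0,\ b<0\}$, so the functions $(a,b,s,y)$ identify $M$ with the open subset $\{s<0\}$ of
\[
Q_n=\{(a,b,s,y)\in\R^4:\ a\le b<0,\ y^2=(a-b)s\}.
\]
The rest of $Q_n$ is the union of
\[
T_n=\{(a,b,0,0):a\le b<0\}\quad\text{and}\quad H_n=\{(b,b,s,0):b<0,\ s\ge0\}.
\]
Let $X$ be obtained by gluing all the $Q_n$ along $M$, so that each $Q_n$ is open in $X$. Put $B=M\cup\bigcup_nT_n$.

Define continuous maps $\pi:X\to\overline M\subset\R^3$ and $\pi_n:X\to\R^2$ as follows. On $Q_n$ let $\pi=an+\min\{s,0\}n'+ye$ and $\pi_n=(b,s)$. On $Q_m$, $m\ne n$, where $n\cdot\pi<0$, let
\[
\pi_n=\Big(\frac{\pi\cdot\pi}{2n\cdot\pi},\ 2n\cdot\pi\Big).
\]
These formulas agree on $M$. The first component of $\pi_n$ is negative on $Q_n$ and zero elsewhere, which shows that $X$ is Hausdorff. Set
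\[
d(p,q)=\begin{cases}d_3(\pi p,\pi q),&q\in B,\\ d_2(\pi_np,\pi_nq),&q\in H_n.\end{cases}
\]
For $q=(c,c,0,0)\in B\cap H_n$ both expressions equal $\sqrt{[c-b(p)]^+\,|s(p)|}$ if $p\in M$, and both vanish if $p\notin M$. Thus $d$ is well defined. It is continuous on each open set $X\times Q_n$, since $B\cap Q_n$ and $H_n$ form a closed cover of $Q_n$.

\emph{The axioms.} Observe that $p\ll q\in B$ implies $p\in M$. We claim that
\begin{equation}\label{projection}
p\ll q\in Q_n\ \Longrightarrow\ p\in Q_n,\quad a(p)<a(q),\quad d(p,q)\le d_2(\pi_np,\pi_nq).
\end{equation}
For $q\in H_n$ this follows from the definition and from $a(p)\le b(p)<b(q)=a(q)$. For $q\in B$ only the last inequality needs proof. If $q\in T_n$, then $d(p,q)^2=(a(q)-b(p))|s(p)|$, and $a(q)\le b(q)$. If $q\in M$, let $\Delta$ denote the increments from $p$ to $q$. As $|s(p)|=|s(q)|+\Delta s$ with $\Delta s>0$, the Cauchy--Schwarz inequality gives
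\[
\frac{y(p)^2}{|s(p)|}\le\frac{y(q)^2}{|s(q)|}+\frac{(\Delta y)^2}{\Delta s},
\]
that is, $\Delta b\,\Delta s\ge\Delta a\,\Delta s-(\Delta y)^2=d(p,q)^2$.

Let $p\ll q\ll r\in Q_n$. The reverse triangle inequality is that of $d_3$ if $r\in B$. If $r\in H_n$, it follows from \eqref{projection} and from that of $d_2$. By \eqref{projection}, the values of $a,b,s$ at $q$ lie between those at $p$ and at $r$. These bounds define a compact subset of $Q_n$, so diamonds are relatively compact.

Let $p\in Q_n$. Every point in the Minkowski chronological past of $\pi p$ belongs to $M\cap I^-(p)$. For $q\in H_n$, with $b(q)$ close to $0$ and $s(q)$ large, we have
\[
d(p,q)^2=(b(q)-b(p))(s(q)-s(p))>0.
\]
Hence there is no chronological boundary. The last formula also shows that a point $p'$ with $d(p',\cdot)=d(p,\cdot)$ belongs to $Q_n$ and has $\pi_np'=\pi_np$. If $s(p)>0$ this gives $p'=p$. Otherwise $p,p'\in B$, and $d(\cdot,p')=d(\cdot,p)$ on $M$ gives $\pi p'=\pi p$, so again $p'=p$. We conclude that $(X,d)$ is an LMS.

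\emph{The length property.} The following curves are isocausal and maximizing.
\begin{itemize}
\item[(1)] Timelike segments in $M$, and timelike segments from $(a,b,s,y)\in M$ to a point $cn$, $c<0$. In $Q_n$ the latter consist of the points $(c+t(a-c),\,c+t(b-c),\,ts,\,ty)$, so they end at $(c,c,0,0)$.
\item[(2)] Curves in $H_n$ which $\pi_n$ maps to timelike segments.
\item[(3)] Segments in $T_n$ along which one of $a,b$ increases and the other is constant.
\end{itemize}
In case (3) the maps $\pi=an$, $\pi_n=(b,0)$ and $\pi_m=(0,2a\,m\cdot n)$, $m\neq n$, are all causally non-decreasing along the segment. Since $T_n\subset B$, the definition of $d$ shows that the segment is isocausal and that $d$ vanishes on it.

Let $p\ll q\in Q_n$. If $q\in M$, join them by (1). If $q\in T_n$, use (1) up to $(a(q),a(q),0,0)$, and then (3). Suppose now that $s(q)>0$. If $p\in H_n$, use (2). If $p\in T_n$, use (3) up to $(b(p),b(p),0,0)$, and then (2). If $p\in M$, the segment from $\pi_np$ to $\pi_nq$ passes through a point $(c,0)$, and we use (1) up to $(c,c,0,0)$, and then (2). Constant pieces are omitted. In each case the lengths of the pieces add up to $d(p,q)$, so the concatenation is maximizing. Thus $X$ is a length space. It is connected, since every point is joined to $M$ by a curve.

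\emph{There is no time function.} By (3), the points $p_n=(-1,-1,0,0)$ and $q_n=(-1,-\frac12,0,0)$ of $T_n$ satisfy $p_n<q_n$. Identify the open unit disk with a subset of $M$ through $\xi\mapsto-(1,\xi)$. On it the coordinate $b$ of $Q_n$ is
\[
b(\xi)=-\frac{1-|\xi|^2}{2(1-\langle\nu,\xi\rangle)} .
\]
Hence, as $\xi\to\nu$ along the radius, the point $\xi$ converges in $X$ to $p_n$. As $\xi\to\nu$ along the circle $|\xi|^2=\langle\nu,\xi\rangle$, it converges to $q_n$.

Suppose that $\tau$ is a time function. For every $\nu$ there are rational numbers $\rho$ and $\delta\in(0,1)$ such that
\[
\tau(t\nu)<\rho<\tau(q_n)\qquad\text{for }1-\delta<t<1 .
\]
One pair $(\rho,\delta)$ works for an uncountable set of unit vectors. This set contains vectors $\nu$ and $\mu_k\ne\nu$ with $\mu_k\to\nu$. The points $\xi_k=\langle\nu,\mu_k\rangle\mu_k$ lie on the circle $|\xi|^2=\langle\nu,\xi\rangle$, so they converge to $q_n$. They also lie on the radii of the $\mu_k$, so $\tau(\xi_k)<\rho$ for large $k$. By continuity $\tau(q_n)\le\rho$, a contradiction.
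\end{proof}

Thus the countability hypothesis cannot simply be deleted from Minguzzi's theorem, and the approximating condition cannot be deleted from Theorem \ref{automatic}, even for length spaces.

\end{document}
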